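\documentclass[11pt]{report}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textbf{Proof.}\hspace{.2cm}}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\\ \ \\
\textbf{SHARP DILUTION INEQUALITIES AND THE CONTINUITY}\\
\textbf{OF THE CRITICAL TEMPERATURE IN THE VILLAIN MODEL}
\end{center}\medskip

\noindent Delete each bond of a Villain model independently with probability
$\vartheta_4/\vartheta_3$, the theta constants being taken at the nome $e^{-\delta/2}$. It is
shown that this lowers the averaged correlations by no more than raising the temperature by
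$\delta$. The inequality holds on every graph, and also for height functions, clock models and
abelian gauge theories; in this generality the constant is optimal. It follows that the critical
temperatures of these models are continuous in the percolation parameter, in every dimension.
In particular, the whole interior of the Berezinskii--Kosterlitz--Thouless phase, and of the
rough phase of the integer-valued Gaussian free field, survives weak dilution. Together with a
companion inequality for the XY model, this answers a question of Dario, van Engelenburg and
Garban. A Wells inequality for the Villain model is also obtained.

\tableofcontents

\chapter{Introduction}

The XY and Villain models are the basic lattice ferromagnets with a continuous symmetry. Each
assigns an angle $\theta_x$ to every vertex of a graph. A bond $xy$ carries the weight
$e^{\beta\cos(\theta_x-\theta_y)}$ in the XY model, and the heat kernel of the circle at time
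$T=1/\beta$ in the Villain model. The model is \emph{diluted} by keeping each bond
independently with probability $p$, and its critical temperature then becomes a function
$T_c(p)$. One expects a few missing bonds to move the critical point only a little. Proving this
requires control of the model arbitrarily close to criticality, where low temperature expansions
are unavailable.\medskip

For the pure models, Fr\"ohlich and Spencer \cite{FS1} established the
Berezinskii--Kosterlitz--Thouless (BKT) phase in the plane, along with the roughening transition
of the dual height functions; see \cite{AHPS,EL} for more recent proofs. Long-range order in
dimension at least three goes back to \cite{FSS,FS2}. For Ising and Potts ferromagnets, the
effect of dilution was bounded by Aizenman, Chayes, Chayes and Newman \cite{ACCN} by means of the
random cluster representation. For diluted rotators, the following is known:

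\begin{enumerate}
\item The XY model on a supercritical percolation cluster has a BKT phase ($d=2$) or an ordered
phase ($d\geq3$) at sufficiently low temperature. This is due to Dario and Garban \cite{DG}, whose
proof uses an inequality of Wells \cite{W,BLP}.
\item Corresponding results hold for the Villain model and for the dual height functions, by work
of Dario, van Engelenburg and Garban \cite{DEG}.
\end{enumerate}

These theorems do not reach the critical point of the pure model, and Section~1.4 of \cite{DEG}
raises the following problems:

\begin{enumerate}
\item Decide whether the Villain model satisfies Wells' inequality.
\item Show that at \emph{every} temperature below the BKT point of the Villain model, the phase
persists for some $p<1$. Do the same for the XY model, the XY height function and the
integer-valued Gaussian free field.
\end{enumerate}
A third question there concerns the critical point as a function of $p$.\medskip

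We solve the second problem for all four models, and prove that the critical curve is continuous
in every dimension. Put
\begin{equation}\label{eq:kappa}
\kappa(\delta)=\frac{\sum_{k\in\Z}(-1)^ke^{-\delta k^2/2}}{\sum_{k\in\Z}e^{-\delta k^2/2}}
\ \geq\ e^{-\pi^2/(2\delta)}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that on any finite graph the Villain model
satisfies
\begin{equation}\label{eq:intro}
\E_{p'}\big\langle\cos(\theta_x-\theta_y)\big\rangle_{T}\ \geq\
\E_{p}\big\langle\cos(\theta_x-\theta_y)\big\rangle_{T+\delta}
\qquad\mbox{whenever } p'\geq(1-\kappa(\delta))\,p.
\end{equation}
The same inequality holds for variances of height functions and for Wilson loops. The analogue
for the XY model is Theorem~\ref{thm:xy}, and has exactly the form familiar from the Ising model.
Regarding the first problem, Theorem~\ref{thm:wells} is a Wells inequality for Villain bonds,
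normalized as heat kernels. In it the temperature is shifted by an additive constant, and in this
normalization a multiplicative constant is impossible. The consequences for critical temperatures
are drawn in Chapter~\ref{ch:critical}.\medskip

The proofs study the Wronskian of two partition functions, taken with respect to the coupling of
a single bond. That such an expression is a sum of squares is the duplication principle of
Ginibre \cite{G} and of Messager, Miracle-Sol\'e and Pfister \cite{MMP}. For Gaussian weights on a
lattice, the form we use is that of Regev and Stephens-Davidowitz \cite{RS}; see also \cite{FP}.
The principle is normally used to determine a sign. Here it is used to compare two Wronskians with
each other, which for the Villain model comes down to the bottom of the spectrum of a Toeplitz
matrix.\medskip

The phases of the spin models are defined below through correlations averaged over the disorder.
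For height functions we also obtain almost sure delocalization. We do not prove that $T_c$ is
\emph{strictly} increasing above the percolation threshold.

\section{Notation}

A \textbf{weight} is an even function $w:\Z\rightarrow\R$ which decreases faster than any power,
and $\widehat w(\theta)=\sum_kw(k)e^{ik\theta}$. A \textbf{kernel} is a symmetric real function
$K$ on $\Z^m\times\Z^m$ with the same decay. For real $f,f'$ of polynomial growth we write
$$K\langle f,f'\rangle=\sum_{u,v}K(u,v)f(u)f'(v).$$
We write $K\succeq0$ if $K\langle f,f\rangle\geq0$ for all finitely supported $f$, and hence for
all $f$ of polynomial growth; $K\succeq K'$ means $K-K'\succeq0$. Tensor products of positive
kernels are positive. Finally, $B_n=[-n,n]^d\cap\Z^d$.

\chapter{Background}

\section{Theta functions}

For $0<t<\infty$ the \textbf{Villain weight} at temperature $t$ is $g_t(k)=e^{-tk^2/2}$. We let
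$g_\infty$ be the indicator function of $\{0\}$; it represents a deleted bond. With $q=e^{-t/2}$,
Poisson summation and the Jacobi triple product \cite[Ch.\ 21]{WW} give
\begin{equation}\label{eq:theta}
\widehat g_t(\theta)=\sqrt{\frac{2\pi}{t}}\sum_{m\in\Z}e^{-(\theta+2\pi m)^2/(2t)}
=\prod_{n\geq1}(1-q^{2n})(1+2q^{2n-1}\cos\theta+q^{4n-2}).
\end{equation}
Set $\vartheta_3(t)=\widehat g_t(0)$ and $\vartheta_4(t)=\widehat g_t(\pi)$, so that
$\kappa=\vartheta_4/\vartheta_3$.

\begin{lem}\label{lem:theta} The following hold:
\begin{enumerate}
\item[i)] $\widehat g_t(\theta)\geq\vartheta_4(t)>0$ for all $\theta$. The function $\vartheta_4$
is increasing and $\vartheta_3$ is decreasing, and both tend to $1$ as $t\rightarrow\infty$.
\item[ii)] $\kappa$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$, and
$\kappa(t)\geq e^{-\pi^2/(2t)}$.
\end{enumerate}
\end{lem}

\pf Each factor of the product in (\ref{eq:theta}) is positive, is smallest at $\theta=\pi$, and
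at that point increases with $t$. The other claims in $i)$ are clear from the defining series. The
product also gives
$$\kappa(t)=\prod_{n\geq1}\tanh^2\frac{(2n-1)t}{4},$$
which implies the first claim in $ii)$. For the second, note that
$$e^{-(\pi+2\pi m)^2/(2t)}+e^{-(\pi-2\pi m)^2/(2t)}\geq2e^{-\pi^2/(2t)}e^{-(2\pi m)^2/(2t)},$$
and sum over $m$.\qed

We put $\kappa(0)=0$ and $\kappa(\infty)=1$. The \textbf{XY weight} with coupling $J\geq0$ is the
weight $b_J$ defined by $\widehat b_J(\theta)=e^{J\cos\theta}$. It is nonnegative, and
$b_0=g_\infty$.

\section{Current models}

Let $E$ be a finite set, whose elements we call bonds, and let $\Lambda$ be a subgroup of $\Z^E$.
For a family of weights $\mathbf w=(w_e)_{e\in E}$, put $\mathbf w(k)=\prod_ew_e(k_e)$ and
$$Z(\mathbf w)=\sum_{k\in\Lambda}\mathbf w(k).$$

\begin{defn}\label{defn:corr} A \textbf{correlation} is a ratio $R=N/Z$, where $N$ has one of the
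forms
\begin{enumerate}
\item[i)] $N(\mathbf w)=\sum_{k\in\eta+\Lambda}\mathbf w(k)$, with $\eta\in\Z^E$,
\item[ii)] $N(\mathbf w)=\sum_{k\in\Lambda}(1-\cos(a\cdot k))\,\mathbf w(k)$, with $a\in\R^E$,
\item[iii)] $N(\mathbf w)=\sum_{k\in\Lambda}(a\cdot k)^2\,\mathbf w(k)$, with $a\in\R^E$.
\end{enumerate}
\end{defn}

Both $N$ and $Z$ are linear in each $w_e$. The ratio will be formed only for nonnegative weights
with $w_e(0)>0$, so that $Z>0$. Let $\Lambda^\perp\subseteq(\R/2\pi\Z)^E$ be the annihilator of
$\Lambda$, with Haar probability measure $d\theta$. Orthogonality of characters gives
\begin{equation}\label{eq:fourier}
\sum_{k\in\eta+\Lambda}\mathbf w(k)=
\int_{\Lambda^\perp}e^{-i\eta\cdot\theta}\prod_{e\in E}\widehat w_e(\theta_e)\,d\theta.
\end{equation}
An immediate consequence is

\begin{lem}\label{lem:coset} If $\widehat w_e\geq0$ for all $e$, then
$\sum_{k\in\eta+\Lambda}\mathbf w(k)\leq Z(\mathbf w)$ for every $\eta\in\Z^E$.\qed
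\end{lem}

\section{Examples}\label{sec:ex}

\noindent\textbf{Spin models.} Let $E$ be the edge set of a finite connected graph, oriented
arbitrarily, and let $\Lambda$ be the group of integer flows with zero divergence. The spin model
is the probability measure with density proportional to
$\prod_{e=xy}\widehat w_e(\theta_x-\theta_y)$. If $\eta$ is the unit flow along a path from $x$
to $y$, then expanding each factor in its Fourier series shows that the correlation of type $i)$
is $\langle\cos(\theta_x-\theta_y)\rangle$. The weights $g_T$ and $b_\beta$ give the Villain and
XY models. If the divergence is required to vanish only modulo $M$, one obtains the $M$-state
clock models.\medskip

\noindent\textbf{Height functions.} Let $E$ be the set of edges of $\Z^2$ with an endpoint in
$B_n$, and let $\Lambda$ consist of the gradients of the functions $h:\Z^2\rightarrow\Z$ which
vanish outside $B_n$. Give $h$ the probability $\mathbf w(\nabla h)/Z(\mathbf w)$. The weights
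$g_T$ and $b_\beta$ give the integer-valued Gaussian free field and the XY height function. (Note
that $T$ is the \emph{inverse} temperature of the former.) Across a deleted bond, the two heights
are forced to agree. Summing along a path, we have $h(0)=a\cdot\nabla h$ for a suitable $a$. Thus
$\langle1-\cos\lambda h(0)\rangle$ and $\langle h(0)^2\rangle$ are correlations of types $ii)$ and
$iii)$.\medskip

\noindent\textbf{Gauge theories.} Let $E$ be the set of plaquettes of $B_n$, and $\Lambda$ the
group of integral $2$-chains with zero boundary. The correlation of type $i)$ is the expectation
of the Wilson loop $\partial\eta$ in $U(1)$ lattice gauge theory. The weights $g_T$ and $b_\beta$
give the Villain and Wilson actions.

\chapter{Wronskians and Correlation Inequalities}

Throughout this chapter $E$, $\Lambda$ and a correlation $R=N/Z$ are fixed. None of the constants
below depends on them.

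\section{The Wronskian of a bond}

To a pair of weights $w,w'$ we attach the kernel on $\Z\times\Z$ given by
$$K_{w,w'}(u,v)=\left\{\begin{array}{ll}
w\left(\frac{u+v}{2}\right)w'\left(\frac{u-v}{2}\right)&\ u\equiv v\pmod2\\[1ex]
0&\ \mbox{otherwise.}\end{array}\right.$$
Since weights are even,
\begin{equation}\label{eq:sym}
K_{w,w'}(u,v)=K_{w,w'}(v,u)=K_{w,w'}(-u,-v)=K_{w',w}(u,-v).
\end{equation}
The duplication principle of \cite{G,MMP,RS} takes the following form.

\begin{lem}\label{lem:dup} There are finitely many real functions $f_c$ on $\Z^E$, of polynomial
growth, such that for all families of weights $\mathbf w,\mathbf w'$,
$$N(\mathbf w)Z(\mathbf w')-N(\mathbf w')Z(\mathbf w)=\sum_c\mathbf K\langle f_c,f_c\rangle,
\qquad\mathbf K=\bigotimes_{e\in E}K_{w_e,w'_e}.$$
\end{lem}

\pf Put $U=k+l$ and $V=k-l$, so that $\mathbf w(k)\mathbf w'(l)=\mathbf K(U,V)$.

Suppose $R$ has type $i)$, and let $c$ run over the finitely many cosets of $2\Lambda$ in
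$\eta+\Lambda$. The map $(k,l)\mapsto(U,V)$ is a bijection from $(\eta+\Lambda)\times\Lambda$ onto
$\bigcup_cc\times c$, and from $\Lambda\times(\eta+\Lambda)$ onto $\bigcup_cc\times(-c)$. By
(\ref{eq:sym}), the left side of the identity is therefore
$$\sum_c\big(\mathbf K\langle1_c,1_c\rangle-\mathbf K\langle1_c,1_{-c}\rangle\big)
=\frac12\sum_c\mathbf K\langle1_c-1_{-c},1_c-1_{-c}\rangle.$$

For the other two types, let $c$ run over $\Lambda/2\Lambda$, so that $\Lambda\times\Lambda$
corresponds to $\bigcup_cc\times c$. We have
$$\cos(a\cdot l)-\cos(a\cdot k)=2\sin\frac{a\cdot U}{2}\sin\frac{a\cdot V}{2},\qquad
(a\cdot k)^2-(a\cdot l)^2=(a\cdot U)(a\cdot V).$$
Thus we may take $f_c(U)=\sqrt2\,1_c(U)\sin(a\cdot U/2)$ for type $ii)$, and
$f_c(U)=1_c(U)\,a\cdot U$ for type $iii)$.\qed

Now single out a bond $e$, and place a fixed Villain or XY weight on each of the others. Let
$A(w)$ and $B(w)$ be the values of $N$ and $Z$ when $e$ carries the weight $w$.

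\begin{defn} The \textbf{Wronskian} of the bond $e$ is the alternating bilinear form
$$W(w,w')=A(w)B(w')-A(w')B(w).$$
\end{defn}

\begin{cor}\label{cor:phi} There is a function $\Gamma$ of polynomial growth on $\Z\times\Z$ such
that the functional $\Phi(K)=\sum_{u,v}\Gamma(u,v)K(u,v)$ satisfies
$$W(w,w')=\Phi(K_{w,w'}),\qquad\mbox{and}\qquad K\succeq0\ \Longrightarrow\ \Phi(K)\geq0.$$
\end{cor}

\pf We first check that $K_{w,w}\succeq0$ when $w$ is a Villain or XY weight. On each of the two
parity classes, $K_{g_t,g_t}(u,v)=e^{-tu^2/4}e^{-tv^2/4}$, which is positive. For any two weights,
\begin{equation}\label{eq:ft}
\sum_{u,v}K_{w,w'}(u,v)e^{i(u\phi+v\psi)}=\widehat w(\phi+\psi)\,\widehat{w'}(\phi-\psi).
\end{equation}
If $w=w'=b_J$, this equals
$$e^{2J\cos\phi\cos\psi}=\sum_{m\geq0}\frac{(2J)^m}{m!}\cos^m\phi\,\cos^m\psi.$$
As $\cos^m$ has real Fourier coefficients, $K_{b_J,b_J}\succeq0$. The case $J=0$ covers
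$g_\infty$.

Now define
$$\Phi(K)=\sum_c\Big(K\otimes\bigotimes_{e'\neq e}K_{w_{e'},w_{e'}}\Big)\langle f_c,f_c\rangle$$
and apply Lemma~\ref{lem:dup}.\qed

\section{Villain bonds}

For $0<t<\infty$, write $D_t=K_{g_t,g_\infty}$. This is the diagonal kernel with entries
$e^{-tu^2/2}$, and it measures the effect of deleting a bond. The key observation is

\begin{lem}\label{lem:toep} For $0<t,\delta<\infty$, we have
$K_{g_t,g_{t+\delta}}\succeq\vartheta_4(\delta)D_t$.
\end{lem}

\pf If $u\equiv v\pmod2$, then
$$K_{g_t,g_{t+\delta}}(u,v)=e^{-tu^2/4}\,g_\delta\Big(\frac{u-v}{2}\Big)\,e^{-tv^2/4}.$$
Given a finitely supported $f$ and $\epsilon\in\{0,1\}$, set
$$F_\epsilon(\theta)=\sum_{j\in\Z}f(2j+\epsilon)e^{-t(2j+\epsilon)^2/4}e^{ij\theta}.$$
Lemma~\ref{lem:theta} and Parseval's identity give
\begin{eqnarray*}
K_{g_t,g_{t+\delta}}\langle f,f\rangle&=&
\sum_\epsilon\frac1{2\pi}\int_0^{2\pi}\widehat g_\delta(\theta)|F_\epsilon(\theta)|^2d\theta\\
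&\geq&\vartheta_4(\delta)\sum_\epsilon\frac1{2\pi}\int_0^{2\pi}|F_\epsilon(\theta)|^2d\theta
\ =\ \vartheta_4(\delta)D_t\langle f,f\rangle.
\end{eqnarray*}\qed

\begin{prop}\label{prop:one} For $0<t\leq\infty$ let $R(t)=A(g_t)/B(g_t)$. Then for
$0<t,\delta<\infty$,
\begin{equation}\label{eq:one}
R(t)-R(t+\delta)\ \geq\ \kappa(\delta)\big(R(t)-R(\infty)\big)\ \geq\ 0.
\end{equation}
In particular, $R$ is nonincreasing on $(0,\infty]$.
\end{prop}

\pf By Corollary~\ref{cor:phi} and Lemma~\ref{lem:toep},
$$W(g_t,g_{t+\delta})\geq\vartheta_4(\delta)W(g_t,g_\infty)\geq0.$$
Dividing by $B(g_t)B(g_{t+\delta})$, we obtain
\begin{equation}\label{eq:ratio}
R(t)-R(t+\delta)\geq
\vartheta_4(\delta)\frac{B(g_\infty)}{B(g_{t+\delta})}\big(R(t)-R(\infty)\big)\geq0.
\end{equation}
Write $B(w)=\sum_jB_jw(j)$, where $B_j$ is the sum of $\prod_{e'\neq e}w_{e'}(k_{e'})$ over
$\Lambda_j=\{k\in\Lambda\mid k_e=j\}$. Forgetting the coordinate $e$ identifies $\Lambda_0$ with a
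subgroup of $\Z^{E-\{e\}}$, and each nonempty $\Lambda_j$ with one of its cosets. By
Lemma~\ref{lem:coset}, $B_j\leq B_0=B(g_\infty)$. Hence
$$B(g_{t+\delta})\leq\vartheta_3(t+\delta)B(g_\infty)\leq\vartheta_3(\delta)B(g_\infty),$$
and (\ref{eq:one}) follows from (\ref{eq:ratio}).\qed

Let $r(p,T)$ denote the expectation of $R$ when the bonds independently receive the weight $g_T$
with probability $p$, and $g_\infty$ otherwise.

\begin{thm}\label{thm:main} The function $r(p,T)$ is nondecreasing in $p$ and nonincreasing in
$T$. For all $T,\delta>0$ and $p,p'\in[0,1]$,
$$p'\geq(1-\kappa(\delta))\,p\quad\Longrightarrow\quad r(p',T)\geq r(p,T+\delta).$$
No larger function of $\delta$ can replace $\kappa$, if this is to hold for all $T$ and all
correlations.
\end{thm}

\pf The monotonicity follows from Proposition~\ref{prop:one}. Fix any Villain weights on the bonds
other than $e$. By (\ref{eq:one}),
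$$p\big(R(t+\delta)-R(\infty)\big)\leq p(1-\kappa(\delta))\big(R(t)-R(\infty)\big)
\leq p'\big(R(t)-R(\infty)\big).$$
Taking $t=T$, this says that
$$pR(T+\delta)+(1-p)R(\infty)\leq p'R(T)+(1-p')R(\infty).$$
Since the bonds are independent, changing the parameters of one bond from $(p,T+\delta)$ to
$(p',T)$ cannot decrease the expectation of $R$. Doing so for each bond in turn proves the
inequality.

For the last statement, take a single bond, $\Lambda=\Z$, and the correlation of type $ii)$ with
$a=\pi$. Then $r(p,T)=p(1-\kappa(T))$. Letting $T\rightarrow0$ in $r(p',T)\geq r(p,T+\delta)$
gives $p'\geq(1-\kappa(\delta))p$.\qed

\section{XY bonds}

For XY weights the ordinary, infinitesimal Wronskian suffices. Set $\rho(J)=1-e^{-2J}$.

\begin{prop}\label{prop:convex} The correlation $R(J)=A(b_J)/B(b_J)$ is a nondecreasing convex
function of $\rho(J)$.
\end{prop}

\pf Let $\dot b_J$ be the derivative of $b_J$ in $J$. As $W$ is alternating,
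$$B(b_J)^2R'(J)=W(\dot b_J,b_J)=\Phi(L_J),\qquad
L_J=\tfrac12\big(K_{\dot b_J,b_J}-K_{b_J,\dot b_J}\big).$$
By (\ref{eq:ft}), the Fourier series of $L_J$ is
$$-\sin\phi\sin\psi\,e^{2J\cos\phi\cos\psi}=
\sum_{m\geq0}\frac{(2J)^m}{m!}(i\sin\phi\cos^m\phi)(i\sin\psi\cos^m\psi).$$
The sequence $s_m$ of Fourier coefficients of $i\sin\phi\cos^m\phi$ is real, bounded by $1$, and
supported in $[-m-1,m+1]$. We may therefore apply $\Phi$ term by term:
$$\Phi(L_J)=\sum_{m\geq0}\frac{(2J)^m}{m!}\,\Phi(s_m\otimes s_m).$$
By Corollary~\ref{cor:phi}, this is nonnegative and nondecreasing in $J$. On the other hand,
(\ref{eq:fourier}) shows that $e^{-J}B(b_J)$ is the integral of $e^{J(\cos\theta_e-1)}$ against a
positive measure, so it is nonincreasing. Hence
$$\frac{dR}{d\rho}=\frac{e^{2J}}{2}R'(J)=\frac{\Phi(L_J)}{2\big(e^{-J}B(b_J)\big)^2}$$
is nonnegative and nondecreasing.\qed

Let $\widetilde r(p,\beta)$ be defined like $r(p,T)$, with $b_\beta$ in place of $g_T$.

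\begin{thm}\label{thm:xy} The function $\widetilde r(p,\beta)$ is nondecreasing in both variables.
For $0<p'\leq p\leq1$,
$$p'\rho(\beta')\geq p\,\rho(\beta)\quad\Longrightarrow\quad
\widetilde r(p',\beta')\geq\widetilde r(p,\beta).$$
The condition is necessary if the conclusion is to hold for all correlations.
\end{thm}

\pf The monotonicity follows from Proposition~\ref{prop:convex}. With $\lambda=p'/p$, the same
Proposition gives $\lambda R(\beta')+(1-\lambda)R(0)\geq R(\beta)$, that is,
$$p'R(\beta')+(1-p')R(0)\geq pR(\beta)+(1-p)R(0).$$
We change the bonds one at a time, as before. In the one-bond example of Theorem~\ref{thm:main} we
have $\widetilde r(p,\beta)=p\,\rho(\beta)$, which gives the necessity.\qed

\section{A Wells inequality}

Wells' inequality compares a pure model with an \emph{annealed} one. Let $\mu$ be a probability
measure on $[t_0,\infty]$, for some $t_0>0$. For $\mathbf t\in[t_0,\infty]^E$ write $Z(\mathbf t)$
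and $R(\mathbf t)$ for the values at the weights $(g_{t_e})_{e\in E}$, and let $\nu$ be the
probability measure proportional to $Z(\mathbf t)\prod_e\mu(dt_e)$.

\begin{thm}\label{thm:wells} Suppose that $0<T,\delta<\infty$, that $p=\mu([t_0,T])$ is positive,
and that
\begin{equation}\label{eq:wells}
(1-p)\big(\vartheta_3(\delta)-1\big)\leq p\,\vartheta_4(\delta).
\end{equation}
Then $\int R(\mathbf t)\,d\nu(\mathbf t)\geq R(T+\delta,\cdots,T+\delta)$.
\end{thm}

\pf Put $w=\int g_s\,d\mu(s)$ and $w'=g_{T+\delta}$. By multilinearity, $\int R\,d\nu$ is the value
of $R$ when every bond has the weight $w$. By Lemma~\ref{lem:dup}, it is enough to show that
$K_{w,w'}=\int K_{g_s,w'}\,d\mu(s)$ is positive. There are three ranges of $s$.

If $s\leq T$, then Lemmas~\ref{lem:toep} and \ref{lem:theta} give
$$K_{g_s,w'}\succeq\vartheta_4(T+\delta-s)D_s\succeq\vartheta_4(\delta)D_T.$$
If $T<s\leq T+\delta$, then $K_{g_s,w'}\succeq0$.

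Suppose that $T+\delta<s\leq\infty$, and split a finitely supported $f$ into its even and odd parts
$f_+,f_-$. By (\ref{eq:sym}) these are orthogonal for $K_{g_s,w'}$ and for $D_T$, and
$$K_{g_s,w'}\langle f_+,f_+\rangle=K_{w',g_s}\langle f_+,f_+\rangle\geq0.$$
Moreover $0\leq K_{g_s,w'}(u,v)\leq e^{-(T+\delta)(u^2+v^2)/4}$ and $f_-(0)=0$. By the
Cauchy--Schwarz inequality,
$$\big|K_{g_s,w'}\langle f_-,f_-\rangle\big|\leq
\Big(\sum_{u\neq0}|f_-(u)|e^{-(T+\delta)u^2/4}\Big)^2
\leq\big(\vartheta_3(\delta)-1\big)D_T\langle f_-,f_-\rangle.$$
Thus $K_{g_s,w'}\succeq-(\vartheta_3(\delta)-1)D_T$ in this range.

Integrating over $s$ and using (\ref{eq:wells}), we find that
$$K_{w,w'}\succeq\Big(p\,\vartheta_4(\delta)-(1-p)\big(\vartheta_3(\delta)-1\big)\Big)D_T\succeq0.$$
\qed

\begin{rem} For any $p>0$, condition (\ref{eq:wells}) holds once $\delta$ is large, and for any
$\delta>0$ it holds once $p$ is close to $1$. An additive shift is unavoidable. Indeed, for two
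spins joined by one bond, with $\mu$ supported on $\{T,\infty\}$, the conclusion reads
$pe^{-T/2}\geq e^{-(T+\delta)/2}$. This forces $\delta\geq2\log(1/p)$, however small $T$ is.\qed
\end{rem}

\chapter{Critical Temperatures of Diluted Models}\label{ch:critical}

We now apply the inequalities to phase transitions. Since they are uniform in the volume, it does
not matter which of the usual definitions of the critical point is adopted.

\section{Preliminaries}

Fix a family $(R_i)_{i\in I}$ of correlations, each with its own $E$ and $\Lambda$. We also allow
$R_i$ to be an average over $a$ of correlations of type $ii)$; the inequalities of
Proposition~\ref{prop:one} and Theorems~\ref{thm:main}, \ref{thm:xy} are linear in $R$, so they
remain valid. Write $\mathbf r(p,T)=(r_i(p,T))_{i\in I}$, and similarly
$\widetilde{\mathbf r}(p,\beta)$.

\begin{defn} A \textbf{phase} is a set $\mathcal P\subseteq\R^I$ such that $\mathbf x\in\mathcal P$
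and $\mathbf y\geq\mathbf x$ imply $\mathbf y\in\mathcal P$. Its \textbf{critical points} for
Villain and XY weights are
$$T_c(p)=\sup\{T>0\mid\mathbf r(p,T)\in\mathcal P\},\qquad
\beta_c(p)=\inf\{\beta>0\mid\widetilde{\mathbf r}(p,\beta)\in\mathcal P\},$$
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. We put $\rho_c(p)=1-e^{-2\beta_c(p)}\in[0,1]$.
\end{defn}

By monotonicity, the model lies in $\mathcal P$ for every $T<T_c(p)$, respectively for every
$\beta>\beta_c(p)$.

\begin{thm}\label{thm:cont} For every phase, and all $0<p'<p\leq1$,
\begin{eqnarray}
T_c(p')\ \leq&T_c(p)&\leq\ T_c(p')+\kappa^{-1}\Big(1-\frac{p'}{p}\Big),\label{eq:tc}\\
\rho_c(p)\ \leq&\rho_c(p')&\leq\ \frac{p}{p'}\,\rho_c(p).\label{eq:rc}
\end{eqnarray}
Consequently $T_c$ is either identically infinite or finite and continuous on $(0,1]$, and $\rho_c$
is locally Lipschitz on $(0,1]$.
\end{thm}

\pf The left-hand inequalities follow from monotonicity in $p$. Let $\delta=\kappa^{-1}(1-p'/p)$.
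If $0<T<T_c(p)-\delta$, then $\mathbf r(p,T+\delta)\in\mathcal P$, so
$\mathbf r(p',T)\in\mathcal P$ by Theorem~\ref{thm:main}. This proves (\ref{eq:tc}).

If $\rho(\beta')>(p/p')\rho_c(p)$, define $\beta$ by $p\,\rho(\beta)=p'\rho(\beta')$. Then
$\beta>\beta_c(p)$, so $\widetilde{\mathbf r}(p',\beta')\in\mathcal P$ by Theorem~\ref{thm:xy}. This
proves (\ref{eq:rc}), which is trivial when no such $\beta'$ exists. The continuity of $T_c$ follows
because $\kappa^{-1}(\epsilon)\rightarrow0$ as $\epsilon\rightarrow0$.\qed

Taking $p=1$ and using (\ref{eq:kappa}), we obtain

\begin{cor}\label{cor:weak} The diluted model lies in the phase $\mathcal P$ in each of the
following cases:
\begin{enumerate}
\item[i)] Villain weights, $T<T_c(1)<\infty$, and
$\displaystyle 1-p<\exp\Big(-\frac{\pi^2}{2(T_c(1)-T)}\Big)$.
\item[ii)] XY weights, $\beta>\beta_c(1)$, and
$\displaystyle p>\frac{1-e^{-2\beta_c(1)}}{1-e^{-2\beta}}$.\qed
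\end{enumerate}
\end{cor}

\section{Spin models}\label{sec:spin}

Let $d\geq2$, and let $R_{n,x}=\langle\cos(\theta_0-\theta_x)\rangle$ in $B_n$, with free boundary
conditions. Enlarging the box amounts to restoring deleted bonds, so $R_{n,x}$ is nondecreasing in
$n$. The averaged two-point function of the infinite system is therefore
$$\tau(x)=\sup_n\E_pR_{n,x}.$$
Each of the following conditions defines a phase:
\begin{enumerate}
\item $\sum_x\tau(x)=\infty$.
\item $\tau(x)\geq c|x|^{-C}$ for some $c,C>0$ and all $x\neq0$. For $d=2$ this is the BKT phase.
\item $\inf_x\tau(x)>0$, which is long-range order.
\end{enumerate}
Corollary~\ref{cor:weak}, applied to the second of these, answers Question~2 of \cite{DEG} for the
Villain and XY models. Let $p_c$ be the threshold of bond percolation on $\Z^d$.

\begin{cor}\label{cor:spin} For each of the three phases, the functions $T_c$ and $1/\beta_c$ are
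finite and continuous on $[0,1]$, and vanish on $[0,p_c]$.
\end{cor}

\pf We have $R_{n,x}\leq1$, and $R_{n,x}=0$ unless $0$ and $x$ are joined by retained bonds. For
$p<p_c$ the probability of such a connection decays exponentially in $|x|$ \cite{M,AB}, so
$T_c(p)=0$ and $\rho_c(p)=1$. By Theorem~\ref{thm:cont}, $T_c$ is finite and $\rho_c$ is positive
on $(0,1]$, and both are continuous there. In particular $T_c(p_c)=0$ and $\rho_c(p_c)=1$.\qed

\begin{cor} Corollary~\ref{cor:spin} also holds for site dilution, with $p_c$ the threshold of site
percolation.
\end{cor}

\pf Let $p'=(1-\epsilon)p$ with $\epsilon$ small, and start from site percolation with parameter
$p$. Mark each half-edge of $\Z^d$ independently with probability $\epsilon^{1/(2d)}$, and delete
every site whose $2d$ half-edges are all marked. The result is site percolation with parameter
$p'$. Every bond lost in this step has a marked half-edge. The bonds without a marked half-edge form
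a bond percolation with parameter $\lambda=(1-\epsilon^{1/(2d)})^2$, independent of the initial
configuration.

Condition on the initial configuration; deleting its missing bonds merely changes $E$ and
$\Lambda$, or makes the correlation vanish. Monotonicity and Theorems~\ref{thm:main}, \ref{thm:xy}
then give (\ref{eq:tc}) and (\ref{eq:rc}) with $\lambda$ in place of $p'/p$. Since
$\lambda\rightarrow1$ as $\epsilon\rightarrow0$, we conclude as before.\qed

\begin{rem} By Section~\ref{sec:ex}, Theorem~\ref{thm:cont} applies equally to the clock models,
for which the second and third phases above may have different critical points in the plane. It
also applies to $U(1)$ gauge theory with randomly deleted plaquettes, where a perimeter-law lower
bound on averaged Wilson loops defines a phase.\qed
\end{rem}

\section{Height functions}

Let $d=2$, and let $P_n^\omega$ be the law of the height function in $B_n$, given the configuration
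$\omega$ of retained bonds. Note that
$$P_n^\omega(h(0)\neq0)=\frac1{2\pi}\int_0^{2\pi}\langle1-\cos\lambda h(0)\rangle\,d\lambda$$
is an average of correlations of type $ii)$. We say that the model is \textbf{rough} if
$\sup_n\E_pP_n^\omega(h(0)\neq0)\geq1$, and \textbf{logarithmically rough} if
$$\liminf_{n\rightarrow\infty}\frac{\E_p\langle h(0)^2\rangle_{B_n}}{\log n}>0.$$
Both conditions define phases.

\begin{cor} Theorem~\ref{thm:cont} and Corollary~\ref{cor:weak} hold for the rough and the
logarithmically rough phases of the integer-valued Gaussian free field and of the XY height
function. In the rough phase, almost every $\omega$ satisfies
$$\lim_{n\rightarrow\infty}P_n^\omega(|h(0)|\leq M)=0\qquad\mbox{for all }M.$$
\end{cor}

\pf Only the last statement needs proof. The model in $B_n$ is obtained from the model in $B_{n+1}$
by deleting the bonds with no endpoint in $B_n$. Hence $P_n^\omega(h(0)=0)$ is nonincreasing in $n$.
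Its expectation tends to $0$, so it tends to $0$ almost surely. Lemma~\ref{lem:coset}, applied to
the subgroup on which $h(0)=0$, gives $P_n^\omega(h(0)=j)\leq P_n^\omega(h(0)=0)$ for every $j$, and
the claim follows.\qed

This answers Question~2 of \cite{DEG} for the two remaining models.

\section{General Villain disorder}

Finally, we allow the bonds to be weakened as well as deleted. Let $\mu$ be a probability measure on
the compact interval $[1,\infty]$. Give the bond $e$ the weight $g_{T\xi_e}$, where the $\xi_e$ are
independent with law $\mu$, and define $\mathbf r(\mu,T)$ and $T_c(\mu)$ as before. A law whose
couplings are bounded and not identically zero can be rescaled to this form, with $1$ in its support.

\begin{thm} Suppose that $\mu_n\rightarrow\mu$ weakly on $[1,\infty]$, and that $1$ lies in the
support of $\mu$. Then for every phase, $T_c(\mu_n)\rightarrow T_c(\mu)$ in $[0,\infty]$.
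\end{thm}

\pf Fix $0<T'<S<T<\infty$. It is enough to show that for large $n$,
\begin{equation}\label{eq:both}
\mathbf r(\mu_n,T')\geq\mathbf r(\mu,T)\qquad\mbox{and}\qquad
\mathbf r(\mu,T')\geq\mathbf r(\mu_n,T).
\end{equation}
Choose random variables $\xi^{(n)}$ and $\xi$, with laws $\mu_n$ and $\mu$, such that
$\xi^{(n)}\rightarrow\xi$ almost surely. Let $(X,Y)$ be either $(\xi^{(n)},\xi)$ or
$(\xi,\xi^{(n)})$, and let $G$ be the event $T'X\leq SY$.

Consider one bond of one correlation, with arbitrary Villain weights on the other bonds, and put
$H(t)=R(t)-R(\infty)$. By Proposition~\ref{prop:one}, $H$ is nonnegative and nonincreasing, and
$H(t+\delta)\leq(1-\kappa(\delta))H(t)$. Since $Y\geq1$, on $G$ we have
$$H(T'X)-H(TY)\geq H(SY)-H(TY)\geq\kappa(T-S)H(SY).$$
Off $G$ we have
$$H(T'X)-H(TY)\geq-\big(1-\kappa(TY-T)\big)H(T).$$
It follows that $\E H(T'X)-\E H(TY)\geq c_nH(T)$, where
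$$c_n=\kappa(T-S)\,\mathbb P\big(G\cap\{SY<T\}\big)-\E\Big[\big(1-\kappa(TY-T)\big)1_{G^c}\Big].$$

If $\xi<\infty$, then $G$ holds for all large $n$. If $\xi=\infty$, then $Y\rightarrow\infty$ and
$\kappa(TY-T)\rightarrow1$. So the second term of $c_n$ tends to $0$, and Fatou's lemma gives
$$\liminf_{n\rightarrow\infty}c_n\geq\kappa(T-S)\,\mu\big([1,T/S)\big)>0.$$
The number $c_n$ depends neither on the correlation nor on the other weights. For large $n$ we may
therefore change the bonds one at a time, as in Theorem~\ref{thm:main}, and this gives
(\ref{eq:both}).\qed

\begin{thebibliography}{99}

\bibitem{AB} M.\ Aizenman and D.\ J.\ Barsky, \emph{Sharpness of the phase transition in
percolation models}, Comm.\ Math.\ Phys.\ \textbf{108} (1987), 489--526.

\bibitem{ACCN} M.\ Aizenman, J.\ T.\ Chayes, L.\ Chayes and C.\ M.\ Newman, \emph{The phase boundary
in dilute and random Ising and Potts ferromagnets}, J.\ Phys.\ A \textbf{20} (1987), L313--L318.

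\bibitem{AHPS} M.\ Aizenman, M.\ Harel, R.\ Peled and J.\ Shapiro, \emph{Depinning in
integer-restricted Gaussian fields and BKT phases of two-component spin models}, arXiv:2110.09498.

\bibitem{BLP} J.\ Bricmont, J.\ L.\ Lebowitz and C.-E.\ Pfister, \emph{Periodic Gibbs states of
ferromagnetic spin systems}, J.\ Statist.\ Phys.\ \textbf{24} (1981), 269--277.

\bibitem{DEG} P.\ Dario, D.\ van Engelenburg and C.\ Garban, \emph{The impact of disorder and
non-convex interactions on delocalisation of height functions}, arXiv:2604.24743.

\bibitem{DG} P.\ Dario and C.\ Garban, \emph{Phase transitions for the XY model in non-uniformly
elliptic and Poisson-Voronoi environments}, Comm.\ Math.\ Phys.\ \textbf{406} (2025).

\bibitem{EL} D.\ van Engelenburg and M.\ Lis, \emph{An elementary proof of phase transition in the
planar XY model}, Comm.\ Math.\ Phys.\ \textbf{399} (2023), 85--104.

\bibitem{FP} J.\ Fr\"ohlich and Y.\ M.\ Park, \emph{Correlation inequalities and the thermodynamic
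limit for classical and quantum continuous systems}, Comm.\ Math.\ Phys.\ \textbf{59} (1978),
235--266.

\bibitem{FSS} J.\ Fr\"ohlich, B.\ Simon and T.\ Spencer, \emph{Infrared bounds, phase transitions
and continuous symmetry breaking}, Comm.\ Math.\ Phys.\ \textbf{50} (1976), 79--95.

\bibitem{FS1} J.\ Fr\"ohlich and T.\ Spencer, \emph{The Kosterlitz-Thouless transition in
two-dimensional abelian spin systems and the Coulomb gas}, Comm.\ Math.\ Phys.\ \textbf{81} (1981),
527--602.

\bibitem{FS2} J.\ Fr\"ohlich and T.\ Spencer, \emph{Massless phases and symmetry restoration in
abelian gauge theories and spin systems}, Comm.\ Math.\ Phys.\ \textbf{83} (1982), 411--454.

\bibitem{G} J.\ Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm.\ Math.\ Phys.\
\textbf{16} (1970), 310--328.

\bibitem{M} M.\ V.\ Menshikov, \emph{Coincidence of critical points in percolation problems}, Soviet
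Math.\ Dokl.\ \textbf{33} (1986), 856--859.

\bibitem{MMP} A.\ Messager, S.\ Miracle-Sol\'e and C.-E.\ Pfister, \emph{Correlation inequalities and
uniqueness of the equilibrium state for the plane rotator ferromagnetic model}, Comm.\ Math.\ Phys.\
\textbf{58} (1978), 19--29.

\bibitem{RS} O.\ Regev and N.\ Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices},
SIAM J.\ Discrete Math.\ \textbf{31} (2017), 749--757.

\bibitem{W} D.\ R.\ Wells, \emph{Some moment inequalities and a result on multivariable
unimodality}, Ph.D.\ thesis, Indiana University, 1977.

\bibitem{WW} E.\ T.\ Whittaker and G.\ N.\ Watson, \emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
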